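\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\arabic*)}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linktocpage=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Ccal}{\mathcal{C}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Presenting quasicategories one path at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Henry has shown that a category with a convergent presentation has a presentation as an $(\infty,1)$-category whose generators are critical branchings. We give a simpler proof. The nerve is glued from one standard simplex for each path, along a subcomplex that only records where the redexes of the path are. Inside that simplex, the vertices at which no redex ends can be discarded one after the other, and the faces left to attach are exactly the critical branchings. Discarding a few more vertices leaves Anick's chains.
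\end{abstract}

\tableofcontents

\section{Introduction}

A convergent presentation of a monoid $M$ determines a complex computing the homology of $M$, generated by the letters, the rules, and the chains of overlapping rules known as critical branchings. This is the Anick--Groves--Squier theorem \cite{anick,groves,squier,kobayashi}. Brown \cite{brown} gave it a geometric form by collapsing the nerve of $M$ onto a space with one cell for each of these generators, and Citterio \cite{citterio} extended the construction to classifying spaces of categories.

Henry \cite{henry} recently noticed that Brown's collapses only involve inner horns, so that they preserve the $\infty$-category presented by the nerve. He deduced the following theorem, and the purpose of this note is to prove it more simply.

\begin{theorem}[{Henry \cite[Theorem 1.1 and Corollary 5.14]{henry}}]\label{th:main}
Suppose that a convergent rewrite system presents the category $\Ccal$. Let $C_0$ be the set of objects, and for $n\geqslant 1$ let $C_n$ be the set of strongly critical $(n-1)$-branchings\footnote{These are Anick's chains. Both kinds of branchings are recalled in Definition~\ref{def:branching}.}. In the $\infty$-category of $\infty$-categories there are a sequence $\varnothing=X_{-1}\to X_0\to X_1\to\cdots$ with colimit $\Ccal$ and pushout squares
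\[\begin{tikzcd}
C_n\times\partial\Delta^n \ar[r]\ar[d] & C_n\times\Delta^n \ar[d]\\
X_{n-1}\ar[r] & X_n.
\end{tikzcd}\]
The same holds if, for every $n\geqslant 1$, we take $C_n$ to be the set of all critical $(n-1)$-branchings.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item Proposition~\ref{prop:gluing} builds the nerve $N\Ccal$ by gluing one simplex $\Delta^\ell$ for each path $w$ of length $\ell$, along an explicit subcomplex $K_w$. From then on nothing is ever rewritten.
\item Section~\ref{sec:branchings} goes from $K_w$ to $\Delta^\ell$ by filling inner horns and attaching one cell for each critical, or strongly critical, branching on $w$. This only concerns finitely many intervals in $\{0,\dots,\ell\}$.
\item Proposition~\ref{prop:sort} sorts the cells by dimension.
\end{enumerate}
As in \cite{henry}, the cells are explicit simplices of the nerve (Remark~\ref{rk:explicit}).

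The proof in \cite{henry} defines a pairing on the simplices of the whole nerve. One must check that it is bijective, that the partner of a simplex occurs only once among its faces, and, by following four kinds of faces, that it is well-founded. An adaptation of a result of Moss \cite{moss} turns the pairing into horn fillings. The unpaired simplices are then translated into branchings, and a further study of the pairing gives the version with all critical branchings. Step (1) makes these verifications unnecessary. The faces of a standard simplex are just subsets, so horns can be filled in order of size, and the branchings appear directly as the subsets that remain. Both versions of the theorem come from the same lemma. Beyond normal forms, the only results we quote are the basic properties of the Joyal model structure.

\bigskip

Several ingredients have precedents. The order on paths in Lemma~\ref{lem:order} is the one behind the well-foundedness argument of \cite{brown,henry}, and in the strongly critical case the horns we fill turn out to be Brown's. Step (1) is a non-linear form of a familiar method in homological algebra: one passes to the associated monomial algebra, whose bar complex splits into one finite complex per word. See Iyudu and Vlassopoulos \cite{iyudu}, who also stress that only the ends of the redexes matter, and the Morse-theoretic constructions of Anick's resolution in \cite{skoldberg,jollenbeck}. Resolutions built from all overlaps appear in \cite{groves,dotsenko}, and in \cite{guiraud} for strict higher categories. Complexes defined by a family of intervals, and their greedy simplification, are well known in topological combinatorics \cite{babson,ehrenborg}, as is the deletion of dominated vertices \cite{barmak}. Lemma~\ref{lem:cone} is a standard variant of Joyal's lemma on generalized horns \cite[Proposition 2.12]{joyal}. Our contribution is to combine these ideas into a direct proof of Theorem~\ref{th:main}.

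\section{Rewrite systems and branchings}

This section fixes the vocabulary. A \emph{rewrite system} consists of a directed graph $G$ and a set of rules $\gamma\Rightarrow\gamma'$ between parallel paths of $G$. It presents the category $\Ccal$ of paths modulo the rules. We compose paths and arrows in diagrammatic order. A \emph{reduction} replaces a path $u\gamma v$ by $u\gamma'v$, and a path is \emph{normal} if it has no reduction. We assume throughout that the system is \emph{convergent}: there is no infinite sequence of reductions, and each arrow $f$ of $\Ccal$ is represented by a unique normal path $\widehat f$. Every path representing $f$ then reduces to $\widehat f$ in finitely many steps. Empty paths are normal, since a rule with empty source could be applied forever.

\begin{notation}
A path $w$ of length $\ell$ has \emph{positions} $0,\dots,\ell$, and $w[a,b]$ is its subpath from position $a$ to position $b$. A \emph{redex} of $w$ is an interval $[s,e]$ that is minimal among those for which $w[s,e]$ is not normal. Such a subpath is the source of a rule. The \emph{interior} of the redex consists of the positions $u$ with $s<u<e$. By minimality:
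\begin{enumerate}[label=(R\arabic*)]
\item $w[a,b]$ is normal if and only if $[a,b]$ contains no redex.
\item Of two distinct redexes, one both starts and ends strictly before the other.
\end{enumerate}
In particular the redexes are linearly ordered, and each is determined by its end. We call $w$ \emph{admissible} if it is non-empty and each of its edges is normal. The redexes of an admissible path have length at least $2$.
\end{notation}

\begin{definition}\label{def:branching}
Let $w$ be an admissible path of length $\ell$, and put $e_{-1}=0$ and $e_0=1$. For $m\geqslant0$, a \emph{critical $m$-branching} on $w$ is an increasing sequence of redexes $[s_1,e_1],\dots,[s_m,e_m]$ such that
\[ s_i<e_{i-1}\quad(1\leqslant i\leqslant m)\qquad\text{and}\qquad e_m=\ell .\]
It is \emph{strongly critical} if moreover each $[s_i,e_i]$ is the first redex of $w$ that starts at or after $e_{i-2}$.
\end{definition}

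A critical $0$-branching is thus a normal edge. For $m\geqslant1$ the conditions say that the first redex starts at $0$, that consecutive redexes overlap, and that the last one ends at $\ell$.

\begin{remark}
In \cite[Section 5]{henry}, branchings are defined after deleting redundant rules and generators, so that the system is \emph{reduced}. The redexes are then all the occurrences of sources of rules, and every non-empty path is admissible. Our critical branchings are the ``weakly critical'' ones of \cite[Lemma 5.5]{henry}. Our strongly critical branchings are those of \cite[Proposition 5.12]{henry}, because a redex starting at or after $e_{i-2}$ necessarily comes after $[s_{i-1},e_{i-1}]$. Using minimal redexes and admissible paths has the same effect as this preliminary deletion, so we do not assume that the system is reduced.
\end{remark}

\section{Cells and inner horns}

We collect here the two simplicial facts that we need. Neither involves rewriting.

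\begin{definition}
A \emph{decomposition} of an inclusion of simplicial sets $A\subseteq B$ is an expression of it as a possibly transfinite composite of pushouts of boundary inclusions $\partial\Delta^n\subseteq\Delta^n$ and inner horn inclusions $\Lambda^n_k\subseteq\Delta^n$, $0<k<n$. Its \emph{cells} are the simplices attached along their boundary.
\end{definition}

Decompositions can be pushed out and composed transfinitely. Since pushouts are computed degreewise, they are easy to recognize:
\begin{enumerate}
\item[(P)] Given $K\subseteq L$ and $A\subseteq B$, a map $L\to B$ sending $K$ into $A$ identifies $B$ with $A\amalg_KL$ if and only if it sends the simplices outside $K$ bijectively onto the simplices outside $A$.
\end{enumerate}
We identify the non-degenerate simplices of $\Delta^\ell$ with the non-empty subsets of $\{0,\dots,\ell\}$ and call them \emph{faces}. The subcomplex generated by a face $Q$ is written $\Delta^Q$.

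\begin{lemma}\label{lem:cone}
Let $K\subseteq L\subseteq\Delta^\ell$ be subcomplexes and let $0<p<\ell$. Suppose that the faces of $L$ outside $K$ all contain $0$ and $\ell$, and that the set of these faces is stable under adding or removing $p$. Then $K\subseteq L$ has a decomposition without cells.
\end{lemma}

\begin{proof}
Go through the faces $S$ of $L$ outside $K$ that contain $p$, in order of size, and add $S$ together with $S\setminus\{p\}$. For any other $u\in S$, the face $S\setminus\{u\}$ is smaller and contains $p$, so it lies in $K$ or has already been added. We are therefore filling the horn of $S$ at $p$, which is inner because $0,\ell\in S$.
\end{proof}

The $\infty$-category of $\infty$-categories is presented by the Joyal model structure, in which the cofibrations are the monomorphisms and inner anodyne maps are weak equivalences \cite{joyal}, \cite[Section 2.2.5]{lurie}. In particular, pushouts along monomorphisms and unions of increasing sequences are homotopy colimits.

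\begin{prop}\label{prop:sort}
Suppose that $\varnothing\subseteq X$ has a decomposition, with set of $n$-dimensional cells $C_n$. Then $X$ is the union of simplicial subsets $\varnothing=X_{-1}\subseteq X_0\subseteq\cdots$, where $X_{n-1}\subseteq X_n$ is a pushout of $C_n\times\partial\Delta^n\subseteq C_n\times\Delta^n$ followed by an inner anodyne map. Hence $X$ has a presentation as in Theorem~\ref{th:main}.
\end{prop}

\begin{proof}
Give a step of the decomposition \emph{rank} $2n$ if it attaches an $n$-cell, and rank $2n+1$ if it fills a horn $\Lambda^{n+1}_k$. Every non-degenerate $n$-simplex is created by a step of rank at most $2n+1$. A step of rank $2n$ is attached along simplices of dimension less than $n$, which come from steps of smaller rank. A step of rank $2n+1$ is attached along simplices of dimension at most $n$, which come from earlier steps of rank at most $2n+1$.

Now reorder the steps by rank, keeping the original order within each rank. Each step is still attached to what precedes it, so by (P) it is still a pushout. Let $X_n$ be the result of the steps of rank at most $2n+1$. The steps of rank $2n$ are all attached to $X_{n-1}$, so they can be performed simultaneously, and those of rank $2n+1$ compose to an inner anodyne map.
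\end{proof}

\section{One simplex for each path}

In this section we filter the nerve by the paths of $G$ and identify each stage of the filtration.

\begin{lemma}\label{lem:order}
The paths of $G$ can be well-ordered so that $w'<w$ whenever $w'$ is a reduction or a proper subpath of $w$.
\end{lemma}

\begin{proof}
Every well-founded relation extends to a well-order, so it suffices to rule out an infinite sequence of such moves. Passing to a proper subpath decreases the length, so infinitely many of the moves would be reductions. Keeping the discarded ends in place would then give an infinite sequence of reductions.
\end{proof}

\begin{construction}
Fix such an order. The \emph{trace} of a simplex $(f_1,\dots,f_n)$ of $N\Ccal$ is the concatenated path $\widehat f_1\cdots\widehat f_n$; the trace of a vertex is the empty path at that vertex. Degeneracies preserve the trace, outer faces replace it by a subpath, and inner faces apply zero or more reductions to it. So the simplices with trace $<w$, and those with trace $\leqslant w$, form simplicial subsets $N_{<w}\subseteq N_{\leqslant w}$. The map $\varnothing\to N\Ccal$ is the transfinite composite of these inclusions.
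\end{construction}

\begin{definition}
Let $w$ be a path of length $\ell$. A \emph{cutting} of $w$ is a set of positions that contains $0$ and $\ell$ and meets the interior of every redex. By (R1), the last condition says that the subpaths between consecutive elements are normal. A superset of a cutting is a cutting, so the faces of $\Delta^\ell$ that are \emph{not} cuttings form a subcomplex $K_w$.
\end{definition}

\begin{prop}\label{prop:gluing}
Let $\sigma_w\colon\Delta^\ell\to N\Ccal$ be the simplex given by the edges of $w$. It induces a pushout square
\[\begin{tikzcd}
K_w\ar[r,hook]\ar[d] & \Delta^\ell\ar[d,"\sigma_w"]\\
N_{<w}\ar[r,hook] & N_{\leqslant w}.
\end{tikzcd}\]
\end{prop}

\begin{proof}
An $n$-simplex of $\Delta^\ell$ is a sequence $a_0\leqslant\dots\leqslant a_n$ of positions. The trace of its image is obtained by passing to $w[a_0,a_n]$ and normalizing each $w[a_{i-1},a_i]$. If $\{a_0,\dots,a_n\}$ is a cutting, nothing changes and the trace is $w$. Otherwise we pass to a proper subpath or perform a reduction, and the trace is $<w$. Conversely, a simplex $(f_1,\dots,f_n)$ with trace $w$ is the image of exactly one sequence, namely the one where $a_i$ is the length of $\widehat f_1\cdots\widehat f_i$. We conclude by (P).
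\end{proof}

\begin{remark}\label{rk:trivial}
If $w$ is empty, this attaches one object. If some edge of $w$ is not normal, there are no cuttings and nothing is attached. Only the admissible paths remain to be considered.
\end{remark}

\section{From cuttings to critical branchings}\label{sec:branchings}

For this section, fix an admissible path $w$ of length $\ell$. The following lemma lets us ignore all the positions outside a suitable set $P$.

\begin{lemma}\label{lem:discard}
Let $P$ be a set of positions containing $0$ and $1$. For a position $v\notin P$, let $\bar v$ be the last element of $P$ before $v$, so that $0<\bar v<\ell$. Assume:
\begin{enumerate}
\item[$(*)$] If $S$ is a cutting and $v$ is its first element outside $P$, then $S\setminus\{\bar v\}$ is a cutting.
\end{enumerate}
Then $K_w\subseteq\Delta^\ell$ has a decomposition whose cells are the cuttings contained in $P$.
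\end{lemma}

\begin{proof}
Attaching these cuttings along their boundaries, in order of size, takes us from $K_w$ to $K_w\cup\Delta^P$. We then restore the other positions from right to left. Put
\[ L_v=K_w\cup\Delta^{P\cup\{v,\dots,\ell\}},\qquad\text{so that}\qquad K_w\cup\Delta^P=L_{\ell+1}\subseteq L_\ell\subseteq\dots\subseteq L_0=\Delta^\ell .\]
If $v\in P$, then $L_{v+1}=L_v$. If not, the faces of $L_v$ outside $L_{v+1}$ are the cuttings whose first element outside $P$ is $v$. They are stable under adding $\bar v$, and by $(*)$ under removing it. So Lemma~\ref{lem:cone} applies with $p=\bar v$.
\end{proof}

\begin{prop}\label{prop:critical}
The set $P$ consisting of $0$, $1$ and the ends of the redexes satisfies $(*)$. Sending a branching to $\{e_{-1},e_0,\dots,e_m\}$ is a bijection from the critical branchings on $w$ to the cuttings contained in $P$.
\end{prop}

\begin{proof}
No redex has its end $e$ in the range $\bar v<e\leqslant v$. So a redex with $\bar v$ in its interior also has $v$ in its interior, which proves $(*)$.

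The first piece of a cutting is normal, so it does not stop at the end of a redex. A cutting contained in $P$ therefore has the form
\[ \{0<1<e_1<\dots<e_m\},\qquad e_m=\ell, \]
where each $e_i$ with $i\geqslant 1$ is the end of a unique redex $[s_i,e_i]$. By (R2), the interval $[e_{i-1},e_i]$ contains a redex if and only if it contains $[s_i,e_i]$. Hence a set of this form is a cutting if and only if $s_i<e_{i-1}$ for all $i\geqslant1$, which is the definition of a critical branching.
\end{proof}

This is all that is needed for the version of the theorem with all critical branchings. For the other version we keep fewer positions.

\begin{prop}\label{prop:strong}
Put $p_{-1}=0$ and $p_0=1$. For $i\geqslant1$, let $p_i$ be the end of the first redex that starts at or after $p_{i-2}$ and ends after $p_{i-1}$, for as long as there is one. The set $P'$ of all the $p_i$ satisfies $(*)$. Under the bijection of Proposition~\ref{prop:critical}, the cuttings contained in $P'$ correspond to the strongly critical branchings on $w$.
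\end{prop}

\begin{proof}
For $i\geqslant1$ the interval $[p_{i-2},p_i]$ contains a redex, so every cutting has an element strictly between $p_{i-2}$ and $p_i$. Consequently:
\begin{enumerate}
\item[$(\dagger)$] A cutting whose elements before $p_i$ all lie in $P'$ contains $p_{i-1}$.
\end{enumerate}

To check $(*)$, write $\bar v=p_i$ and let $[s,e]$ be a redex with $p_i$ in its interior. We need another element of $S$ in this interior. If $e>v$, we take $v$. If $e\leqslant v$, then $s<p_{i-1}$, since otherwise $p_{i+1}$ would exist and be at most $v$. In particular $i\geqslant1$, and we take $p_{i-1}$, which is in $S$ by $(\dagger)$.

A cutting contained in $P'$ contains $\ell$, so by $(\dagger)$ it is the whole of $P'$. It remains to see that a critical branching is strongly critical exactly when $e_i=p_i$ for all $i$. As $w[e_{i-2},e_{i-1}]$ is normal, every redex starting at or after $e_{i-2}$ ends after $e_{i-1}$. So being strongly critical says precisely that the $e_i$ satisfy the recursion defining the $p_i$.
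\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For each admissible path $w$, apply Lemma~\ref{lem:discard} to $P'$. We get a decomposition of $K_w\subseteq\Delta^\ell$ with one cell of dimension $m+1$ for each strongly critical $m$-branching on $w$. By Proposition~\ref{prop:gluing} and Remark~\ref{rk:trivial}, these assemble into a decomposition of $\varnothing\subseteq N\Ccal$ whose set of $n$-cells is $C_n$. Proposition~\ref{prop:sort} now gives the presentation. Using $P$ in place of $P'$ gives the version with all critical branchings.
\end{proof}

\begin{remark}\label{rk:explicit}
The $X_n$ obtained in this way are simplicial subsets of $N\Ccal$. The cell of an $m$-branching on $w$ is the simplex
\[ \bigl(w[0,1],\ w[1,e_1],\ \dots,\ w[e_{m-1},e_m]\bigr), \]
and its attaching map is its boundary in the nerve, which lies in $X_m$. These are the cells of \cite[Construction 5.6]{henry}, so we also recover the explicit form of the theorem given there.
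\end{remark}

\section{Examples}

\begin{example}
Let $w$ be normal, of length $\ell\geqslant2$. Then $P=P'=\{0,1\}$ contains no cutting, so $w$ only contributes inner horns. For a system without rules, we recover the fact that the inclusion of a graph into the nerve of its free category is inner anodyne.
\end{example}

\begin{example}
Take one loop $x$ with the rule $x^3\Rightarrow1$, and let $w=x^5$. The redexes are $[0,3]$, $[1,4]$ and $[2,5]$, so $P=\{0,1,3,4,5\}$. There are eight cuttings. The six that contain $2$ are added by filling three horns at the position $\bar 2=1$. The other two are
\[ \{0,1,3,5\}\qquad\text{and}\qquad\{0,1,3,4,5\}. \]
They are the two critical branchings on $x^5$, and give the cells $(x,x^2,x^2)$ and $(x,x^2,x,x)$. The smaller set $P'=\{0,1,3,4\}$ omits $5$. With that choice these two cuttings are added by filling a horn at $\bar 5=4$, and $x^5$ contributes no cell.
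\end{example}

\end{document}
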